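# Cluster Crown Decomposition for Tree Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a structure for edge-weighted covering that resembles the balanced crown decomposition of Casel, Friedrich, Issac, Niklanovits and Zeif for vertex-weighted partitioning. This *cluster crown decomposition* splits a graph into a body of connected sets that pay for their own trees, and a crown of light sets that are far from one another. The crown can then be handled by one exact optimization.

Our main application is Min-Max Tree Cover, which asks to cover the vertices of a graph by $k$ trees so that the heaviest tree is as light as possible. The best ratio known since 2011 has been 3. We give a deterministic polynomial-time $11/4$-approximation. The same structure lowers the ratio for Bounded Tree Cover from $5/2$ to $12/5$.

## 1 Introduction

A recurring task in routing and network design is to share a set of sites among $k$ servers so that none of them is overloaded. When the load of a server is the length of a network joining its sites, this is a tree cover problem. Even et al. [6] studied it as a model for locating nurse stations, and Arkin, Hassin and Levin [1] as a vehicle routing problem. Both papers obtained ratio 4. Khani and Salavatipour [9] reached ratio 3 in 2011. To our knowledge, it has since been open whether any smaller ratio is possible.

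The number 3 marks a real obstacle for the known approach. One guesses the optimum $B$, builds a spanning forest from the edges of weight at most some threshold $\theta$, and cuts this forest into trees. Joining the trees of an optimal cover can cost $\theta$ per tree, and cutting loses a factor of two. So the ratio is $2(B+\theta)/B$, provided that the light components of the forest cause no further loss. For $\theta=B/2$, an optimal tree meets at most two components, and a matching decides which light components share a tree [9]. For smaller $\theta$, an optimal tree can meet three of them. Choosing such triples includes the NP-hard problem of partitioning a graph into three-vertex paths [10].

We avoid this choice with a structure that resembles the *balanced crown decomposition* of Casel et al. [2]. They split a vertex-weighted graph into connected sets of weight at least $\lambda$ and light components that can interact only through these sets. The heavy sets are accounted for by their weight alone. For min-max partitioning, a single flow computation then decides which light components stand alone and which join a heavy set.

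We work with the components below the threshold, which we call *clusters*. We pack clusters greedily into small connected groups. Each group needs a few edges above the threshold, but it can afford them no matter how an optimal cover treats its clusters. The remaining clusters form light sets at pairwise distance more than $B/2$. An optimal tree that avoids all groups therefore meets at most two of these sets.

Throughout, $G=(V,E,w)$ is a graph with edge weights $w\colon E\to\mathbb N_0$. We do not assume the triangle inequality. A *tree cover* is a family of subtrees of $G$ whose vertex sets have union $V$. The trees may overlap and may be single vertices. We study two problems.

- **Min-Max Tree Cover.** Given $G$ and $k$, find a tree cover with at most $k$ trees that minimizes the maximum weight of a tree.
- **Bounded Tree Cover.** Given $G$ and $B$, find a tree cover with the fewest trees in which every tree has weight at most $B$.

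All our algorithms are deterministic and run in time polynomial in the binary encoding of the input.

### 1.1 Our Contribution

1. **Cluster Crown Decomposition.** We define an analogue of the decomposition of [2] for edge weights (Definition 3). It yields a spanning forest whose weight, with every light component rounded up, is at most $B+\theta$ per optimal tree, for thresholds $\theta$ below the earlier ones (Theorem 5).
2. **Crown Assignment.** A light set may form its own tree, share a tree with a second light set, or be attached to other sets. We show that the cheapest combination of these choices is an optimum matching forest (Theorem 2).
3. **Approximation for Min-Max Tree Cover.** We obtain ratio $11/4$ (Theorem 7). This shows that the ratio 3 of [9] can be beaten.
4. **Approximation for Bounded Tree Cover.** We obtain ratio $12/5$ (Theorem 8), improving on the ratio $5/2$ of [9].

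We do not determine the best possible ratios. For Min-Max Tree Cover a gap to the lower bound $3/2$ remains.

### 1.2 Related work

Xu and Wen [14] showed that Min-Max Tree Cover cannot be approximated within a factor below $3/2$ unless $\mathsf P=\mathsf{NP}$. For Bounded Tree Cover, a 3-approximation was given in [1] and a $5/2$-approximation in [9]. A version with prescribed roots is treated in [6], and one with capacities in [5]. For recent work on balanced spanning forests, where the trees are disjoint, see [11].

The paper of Khani and Salavatipour [9] is the closest to ours. The thresholding and the tree splitting come from [1, 6, 9]. From [9] we also take the idea of treating light components by a minimum-cost matching, and of comparing it with a maximal matching read off an optimal cover. The new elements are the packed groups, the charging argument that pays for them, and the assignment that lets a light set be attached in several pieces.

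Crown decompositions go back to Chor, Fellows and Juedes [3], and a version with components of bounded size is due to Xiao [13]. With Casel et al. [2] we share the combination of a light crown with a packing of connected heavy sets, and the exact optimization over the crown. We do not use their decomposition theorem as a black box. Since our trees may share vertices, every body vertex can act as a head, and their construction of a separate head is not needed.

Cheap spanning forests in which all components have many vertices are studied in [4, 8]. Matching forests were introduced by Giles [7].

## 2 Crown Assignment

This section describes the optimization that we run on the crown. The full proof is in Appendix B.

Fix $\lambda>0$. For a connected set $U\subseteq V$, let $\operatorname{mst}(U)$ be the weight of a minimum spanning tree of $G[U]$, and let
$$p(U)=\max\{\lambda,\operatorname{mst}(U)\}.$$
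For a spanning forest $F$ of $G$, put
$$\operatorname{cost}_\lambda(F)=\sum_{K\text{ component of }F}\max\{\lambda,w(K)\}.$$

Let $\mathfrak R$ and $\mathcal Q$ be families of connected sets that together partition $V$, and let $R$ be the union of the sets in $\mathfrak R$. Take $Q\in\mathcal Q$ and $P\in(\mathcal Q\setminus\{Q\})\cup\{\varnothing\}$. In $G[Q\cup P\cup R]$, identify all vertices of $P\cup R$ into one vertex. Let $a(P,Q)$ be the weight of a minimum spanning tree of the resulting graph. If that graph is disconnected or $P\cup R$ is empty, put $a(P,Q)=\infty$. Thus $a(P,Q)$ is the least cost of connecting every vertex of $Q$ to $P\cup R$, possibly through several different edges leaving $Q$.

**Definition 1** (crown assignment). A *crown assignment* gives each $Q\in\mathcal Q$ exactly one of three roles.

1. $Q$ is *single*, at cost $p(Q)$.
2. $Q$ is *paired* with another set $Q'$, which is in turn paired with $Q$. The set $Q\cup Q'$ must be connected, and the pair costs $p(Q\cup Q')$ in total.
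3. $Q$ is *attached* to a parent $f(Q)\in(\mathcal Q\setminus\{Q\})\cup\{\varnothing\}$, at cost $a(f(Q),Q)<\infty$.

The parent relation must have no cycle. The *cost* of the assignment is the sum of these costs.

**Theorem 2** (crown assignment). *A crown assignment of minimum cost can be computed in polynomial time. From a crown assignment of cost $y$ one can compute in polynomial time a spanning forest $F$ with*
$$\operatorname{cost}_\lambda(F)\le y+\sum_{X\in\mathfrak R}p(X).$$

*Proof Sketch.* Represent pairs by undirected edges and parents by arcs. Crown assignments then correspond to the matching forests of a mixed graph, and an optimum one is found by the algorithm of Giles. To build $F$, start with one tree for each set of $\mathfrak R$, each single set and each pair. Then hang the attached sets on these trees, parents first. ∎

## 3 Cluster Crown Decomposition

We now define the decomposition and state the main structural result. Full proofs are in Appendix C.

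Given $B>0$, we use one of two settings of the parameters.

| Setting | $\theta$ | $\mu$ | $\lambda$ | $r$ |
|---|---|---|---|---|
| I | $3B/8$ | $B/2$ | $11B/8$ | 4 |
| II | $B/5$ | $3B/10$ | $B/2$ | 3 |

Both settings satisfy $\theta<\mu$ and
$$(m-1)\mu\le m\theta\ \text{ for }1\le m\le r,\qquad \lambda\le r\theta,\qquad \lambda\le B+\theta. \tag{1}$$

An edge is *short* if its weight is at most $\theta$. A *cluster* is the vertex set of a component of the graph formed by $V$ and the short edges. The *size* of a cluster $c$ is
$$s(c)=\operatorname{mst}(c)+\theta .$$
Two clusters are *adjacent* if an edge of weight at most $\mu$ joins them. A *block* is a union of clusters that is connected under this adjacency. For a union $U$ of clusters, $n(U)$ is the number of its clusters and $s(U)$ is their total size.

**Definition 3.** A *cluster crown decomposition* of $G$ consists of two families of blocks, the *body* $\mathfrak R$ and the *crown* $\mathcal Q$, that together partition $V$ and satisfy the following conditions.

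1. Every edge between two different sets of $\mathcal Q$ has weight more than $\mu$.
2. $s(Q)<\lambda$ for each $Q\in\mathcal Q$.
3. $s(X)\ge\lambda$ and $n(X)\le r$ for each $X\in\mathfrak R$.

The bound on $n(X)$ plays the role that the upper bound on the weight of a body set plays in [2]. It ensures that the size of a body set pays for connecting it.

**Lemma 4.** *A cluster crown decomposition can be computed in polynomial time. In every such decomposition, $p(X)\le s(X)$ for each $X\in\mathfrak R$, while $n(Q)\le r-1$ and $p(Q)=\lambda$ for each $Q\in\mathcal Q$.*

The value $\theta=3B/8$ in Setting I is forced by this lemma. Consider a path on four vertices whose edges weigh $B/2$. Three of its vertices are too small to form a body set. All four have size $4\theta$ and need a tree of weight $3B/2$.

**Theorem 5** (Cluster Crown Decomposition Theorem). *In either setting, given $G$ and $B>0$, one can compute in polynomial time a spanning forest $F$ with the following property. If $G$ has a tree cover by $k$ trees of weight at most $B$, then*
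$$\operatorname{cost}_\lambda(F)\le(B+\theta)\,k.$$

*Proof Sketch.* We compute a cluster crown decomposition and apply Theorem 2. For the analysis, each tree of the given cover distributes a charge of $B+\theta$ over the clusters it meets. Every cluster receives at least its size, so the body is paid for by Lemma 4.

Among the trees that avoid the body, we choose a maximal family that determines disjoint single sets and pairs in the crown. These are paid for by their own charge. Every tree of the cover now meets the body or a chosen set, and we root it there. Each remaining crown set is entered by edges of the rooted trees, and these edges pay for attaching it.

Such a set may be entered from several other crown sets, although it can have only one parent. By condition 1, the surplus edges weigh more than $\mu$, so they can be exchanged for edges inside the set at no extra cost. ∎

## 4 Applications of Cluster Crown Decomposition

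The full proofs for this section are in Appendix D. To turn a forest into a tree cover, we use a form of the tree splitting lemma of [6, 9].

**Lemma 6.** *For every $\lambda>0$, the vertices of a tree $K$ can be covered in polynomial time by at most $\max\{1,\lfloor w(K)/\lambda\rfloor\}$ subtrees, each of weight at most $2\lambda$.*

A spanning forest $F$ thus gives a tree cover with at most $\operatorname{cost}_\lambda(F)/\lambda$ trees of weight at most $2\lambda$. Setting I keeps the number of trees and relaxes their weight.

**Theorem 7.** *Min-Max Tree Cover has a polynomial-time $11/4$-approximation.*

*Proof Sketch.* If $B$ is at least the optimum, we get at most $(B+\theta)k/\lambda=k$ trees of weight at most $2\lambda=11B/4$. A binary search finds a suitable $B$. ∎

Setting II keeps the weight and relaxes the number of trees.

**Theorem 8.** *Bounded Tree Cover has a polynomial-time $12/5$-approximation.*

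*Proof Sketch.* Here $2\lambda=B$ and $(B+\theta)/\lambda=12/5$. ∎

## A Preliminaries

**Graph theory terminology.** A nonempty set $U\subseteq V$ is *connected* if $G[U]$ is connected. The weight $w(K)$ of a subgraph $K$ is the sum of its edge weights. A *spanning forest* is any acyclic subgraph with vertex set $V$; it may have more components than $G$. In a sum over $c\subseteq U$, the index $c$ ranges over the clusters contained in $U$.

**Matching forests.** A *mixed graph* has undirected edges and directed arcs. An undirected edge *covers* both of its ends, and an arc *covers* its head. A *matching forest* is a set of edges and arcs that covers every node at most once and has no cycle in the underlying undirected multigraph. Apart from minimum spanning trees, the following is the only external result we use.

**Theorem 9** (Giles [7]; see also [12, Chapter 59]). *Given a mixed graph with rational weights on its edges and arcs, a matching forest of maximum weight can be computed in polynomial time.*

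## B Crown Assignment

*Proof of Theorem 2.* Build a mixed graph on the node set $\mathcal Q\cup\{\varnothing\}$ as follows.

- For distinct $Q,Q'\in\mathcal Q$ with $Q\cup Q'$ connected, add an undirected edge of weight $p(Q)+p(Q')-p(Q\cup Q')$.
- Whenever $a(P,Q)<\infty$, add an arc from $P$ to $Q$ of weight $p(Q)-a(P,Q)$.

A matching forest defines a crown assignment. Its undirected edges give the pairs, its arcs give the parents, and the uncovered sets of $\mathcal Q$ are single.

Conversely, the edges and arcs given by a crown assignment cover each node at most once. Suppose that they contain a cycle with $\ell$ nodes in the underlying multigraph. Its $\ell$ elements cover at most $\ell$ nodes in total, so all of them are arcs and their heads are distinct. Then the cycle is directed, which Definition 1 excludes. Hence they form a matching forest.

The cost of an assignment equals $\sum_{Q\in\mathcal Q}p(Q)$ minus the weight of its matching forest. So Theorem 9 gives an assignment of minimum cost.

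Now take an assignment of cost $y$. Call the sets of $\mathfrak R$, the single sets and the unions of pairs *bases*. Start with a minimum spanning tree of each base. Process the attached sets so that every attached parent comes before its children, which is possible because the parent relation is acyclic.

When $Q$ is processed, all vertices of $f(Q)\cup R$ are already in the forest. Add the edges of the spanning tree that defines $a(f(Q),Q)$. These edges split $Q$ into subtrees and join each subtree by exactly one edge to $f(Q)\cup R$. So no cycle arises and no two components merge.

At the end we have a spanning forest $F$ with one component per base. If edges of total weight $z$ were added to the base $U$, then its component contributes
$$\max\{\lambda,\operatorname{mst}(U)+z\}\le p(U)+z$$
to $\operatorname{cost}_\lambda(F)$. Summing over all bases proves the bound.

**Running time:** We need $O(|V|^2)$ minimum spanning tree computations and one application of Theorem 9. ∎

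## C Cluster Crown Decomposition

### C.1 Outline of Algorithm `CrownForest`

On input $G$, $B$ and one of the two settings, the algorithm performs four steps.

1. **Clusters.** Compute the clusters, their sizes and their adjacencies. All clusters are initially unused.
2. **Body.** While the adjacency graph on the unused clusters has a component of total size at least $\lambda$, do the following. Start from one cluster of this component, and add adjacent unused clusters one at a time until the total size first reaches $\lambda$. Put the resulting block into $\mathfrak R$ and mark its clusters as used.
3. **Crown.** Let $\mathcal Q$ consist of the blocks given by the components of the adjacency graph on the unused clusters.
4. **Assignment.** Compute a crown assignment of minimum cost and return the forest of Theorem 2.

All steps take polynomial time. Section C.2 verifies Steps 1 to 3. Sections C.3 to C.5 construct a cheap crown assignment from a given tree cover. That construction is used only in the analysis.

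### C.2 Building the Decomposition

*Proof of Lemma 4.* Every cluster has size at least $\theta$, and $\lambda\le r\theta$. So each block grown in Step 2 has at most $r$ clusters, which gives condition 3. Condition 2 holds because Step 2 has terminated. Condition 1 holds because clusters in different sets of $\mathcal Q$ are not adjacent.

Now consider any cluster crown decomposition. A block $U$ with $m\le r$ clusters can be spanned by minimum spanning trees of its clusters together with $m-1$ edges of weight at most $\mu$. By (1),
$$\operatorname{mst}(U)\le\sum_{c\subseteq U}\operatorname{mst}(c)+(m-1)\mu\le\sum_{c\subseteq U}\operatorname{mst}(c)+m\theta=s(U).$$
For $X\in\mathfrak R$ we also have $\lambda\le s(X)$, so $p(X)\le s(X)$. For $Q\in\mathcal Q$ we have $n(Q)\theta\le s(Q)<\lambda\le r\theta$, so $n(Q)\le r-1$. Hence $\operatorname{mst}(Q)\le s(Q)<\lambda$ and $p(Q)=\lambda$. ∎

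### C.3 Seeds and Charges

Fix a tree cover $T_1,\dots,T_k$ with $w(T_i)\le B$ for all $i$. Deleting the edges that are not short splits each $T_i$ into *pieces*. Every piece lies inside one cluster. Pieces of different trees are counted separately, even if they overlap.

An edge is *crossing* if it joins two different sets of $\mathcal Q$. Such an edge has weight more than $\mu$. A tree $T_i$ is *free* if it has no vertex in $R$. For each free tree we define its *seed* $\Sigma_i\subseteq\mathcal Q$.

- If $T_i$ has no crossing edge, it lies inside one set $Q\in\mathcal Q$, and $\Sigma_i=\{Q\}$.
- Otherwise we fix a crossing edge $e_i$ of $T_i$, and $\Sigma_i$ consists of the two sets containing its ends.

Let $I$ be an inclusion-maximal set of indices of free trees whose seeds are pairwise disjoint. A set of $\mathcal Q$ is *selected* if it belongs to $\Sigma_i$ for some $i\in I$.

Next we choose a *root piece* in every tree.

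- If $T_i$ is not free, choose a piece inside $R$.
- If $i\in I$, choose a piece containing an end of $e_i$, or any piece if $T_i$ has no crossing edge.
- If $T_i$ is free and $i\notin I$, choose a piece inside a selected set. One exists because, by maximality of $I$, the seed $\Sigma_i$ contains a selected set, and $T_i$ meets every set of its seed.

Thus **every root piece lies in $R$ or in a selected set**.

The *parent edge* of a non-root piece $S$ of $T_i$ is the first edge leaving $S$ on the path in $T_i$ to the root piece. It is not short. The *depth* of $S$ is the number of edges on this path that are not short. Define the *toll* of a piece $S$ of $T_i$ by
$$\pi(S)=\begin{cases}\text{the weight of the parent edge of }S,&\text{if $S$ is not the root piece},\\ \theta+B-w(T_i),&\text{if $S$ is the root piece}.\end{cases}$$
Every toll is at least $\theta$. The *charge* of $S$ is $w(S)+\pi(S)$.

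Each edge of $T_i$ that is not short is the parent edge of exactly one piece. So the pieces of $T_i$ have total charge exactly $B+\theta$. For a union $U$ of clusters, let $\operatorname{ch}(U)$ be the total charge of all pieces inside $U$. Then
$$\operatorname{ch}(V)=(B+\theta)\,k. \tag{2}$$

**Lemma 10.** *If $S$ is a piece inside a cluster $c$, then $\operatorname{ch}(c)\ge\operatorname{mst}(c)+\pi(S)$. In particular, $\operatorname{ch}(c)\ge s(c)$ for every cluster $c$.*

*Proof.* Let $S_1=S,S_2,\dots,S_q$ be the pieces inside $c$. They cover $c$, so their union is a spanning subgraph of $G[c]$ with at most $q$ components. As $c$ is connected by short edges, adding at most $q-1$ short edges makes this subgraph connected. Hence
$$\operatorname{mst}(c)\le\sum_{j=1}^q w(S_j)+(q-1)\theta\le\sum_{j=1}^q w(S_j)+\sum_{j=2}^q\pi(S_j)=\operatorname{ch}(c)-\pi(S).$$
The second claim follows because every cluster contains a piece and every toll is at least $\theta$. ∎

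### C.4 Attaching the Unselected Sets

**Lemma 11.** *One can choose a parent $f(Q)$ for every unselected $Q\in\mathcal Q$ such that the parent relation has no cycle and $a(f(Q),Q)\le\operatorname{ch}(Q)$.*

*Proof.* An unselected set contains no root piece. For each cluster $c$ in an unselected set, choose a piece of minimum depth inside $c$. Let $d(c)$ be its depth and let $g_c$ be its parent edge. By Lemma 10,
$$\operatorname{ch}(c)\ge\operatorname{mst}(c)+w(g_c). \tag{3}$$
The other end of $g_c$ lies in a piece of smaller depth. So it lies in $R$, in a selected set, or in a cluster $c'$ of an unselected set with $d(c')<d(c)$.

Let $Q$ be unselected. Let $c_0$ be a cluster of $Q$ with minimum $d(c_0)$, and put $d(Q)=d(c_0)$. The other end of $g_{c_0}$ lies outside $Q$. If it lies in $R$, put $f(Q)=\varnothing$. Otherwise let $f(Q)$ be the set of $\mathcal Q$ containing it. If $f(Q)$ is an unselected set, then $d(f(Q))<d(Q)$. Selected sets receive no parent, so the parent relation has no cycle.

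It remains to bound $a(f(Q),Q)$. Consider the multigraph $H$ obtained from $G[Q\cup f(Q)\cup R]$ by contracting each cluster of $Q$ to a node and identifying $f(Q)\cup R$ into a node $\rho$. For a cluster $c\subseteq Q$, *keep* $g_c$ if its other end lies in $Q\cup f(Q)\cup R$, and *drop* it otherwise. The edge $g_{c_0}$ is kept. A dropped edge is crossing, so it weighs more than $\mu$. Let $t$ be the number of dropped edges.

Each kept edge $g_c$ leads from $c$ to $\rho$ or to a cluster with a smaller value of $d$. Following kept edges from any cluster therefore ends at $\rho$ or at one of the $t$ clusters whose edge was dropped. So the kept edges divide the nodes of $H$ into at most $t+1$ components.

Since $Q$ is a block, its edges of weight at most $\mu$, together with $g_{c_0}$, connect all of $H$. Hence at most $t$ of these edges suffice to join the components. They weigh no more than the dropped edges. So $H$ has a connected spanning subgraph of weight at most $\sum_{c\subseteq Q}w(g_c)$. Adding a minimum spanning tree of each cluster and using (3), we get
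$$a(f(Q),Q)\le\sum_{c\subseteq Q}\bigl(\operatorname{mst}(c)+w(g_c)\bigr)\le\operatorname{ch}(Q).\qquad∎$$

### C.5 Paying for the Seeds

**Lemma 12.** *Let $i\in I$ and let $U$ be the union of the sets in $\Sigma_i$. These sets can be made single, or paired with each other, at total cost at most $\operatorname{ch}(U)$.*

*Proof.* Suppose first that $\Sigma_i=\{Q\}$. Then $T_i$ lies inside $Q$. By Lemma 4 and (1),
$$p(Q)=\lambda\le B+\theta\le\operatorname{ch}(Q),$$
and we make $Q$ single.

Now let $\Sigma_i=\{Q,Q'\}$. The set $U$ is connected through $e_i$. Write $n=n(U)$ and $M=\sum_{c\subseteq U}\operatorname{mst}(c)$. By Lemma 4, $n\le2r-2$. One end of $e_i$ lies in the root piece of $T_i$, and the other end lies in a piece whose toll is $w(e_i)$.

We first show that
$$\operatorname{ch}(U)\ge\lambda. \tag{4}$$
In Setting I, two crossing edges would weigh more than $2\mu=B$. So $e_i$ is the only crossing edge of the free tree $T_i$, and $T_i$ lies inside $U$. Thus $\operatorname{ch}(U)\ge B+\theta=\lambda$. In Setting II, the two pieces at the ends of $e_i$ alone have charge at least $\theta+w(e_i)>\theta+\mu=\lambda$.

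By (4), the pair $\{Q,Q'\}$ costs at most $\operatorname{ch}(U)$ whenever $\operatorname{mst}(U)\le\operatorname{ch}(U)$.

*Case 1: $n\le r+1$.* We can span $U$ by trees of its clusters, the edge $e_i$, and $n-2$ edges of weight at most $\mu$. Using (1) with $m=n-1$, and then Lemma 10,
$$\operatorname{mst}(U)\le M+w(e_i)+(n-2)\mu\le M+w(e_i)+(n-1)\theta\le\operatorname{ch}(U).$$
We pair $Q$ with $Q'$.

In Setting II we have $n\le4=r+1$, so Case 1 always applies. What remains is Setting I with $n=6$. Here $3\theta>B$, so $T_i$ has at most two edges that are not short, and hence at most three pieces. It lies inside $U$ and meets two or three clusters.

*Case 2: $n=6$ and $T_i$ meets three clusters.* Then $T_i$ has three pieces, which lie in different clusters. They are joined by $e_i$ and a second edge $e'$, and the tolls of the two non-root pieces are $w(e_i)$ and $w(e')$. Both blocks $Q$ and $Q'$ contain a cluster met by $T_i$. So the other three clusters can be connected to these by three edges of weight at most $\mu$. Using $3\mu=4\theta$ and Lemma 10,
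$$\operatorname{mst}(U)\le M+w(e_i)+w(e')+3\mu=M+w(e_i)+w(e')+4\theta\le\operatorname{ch}(U).$$
Again we pair $Q$ with $Q'$.

*Case 3: $n=6$ and $T_i$ meets two clusters.* These two clusters receive the whole charge $B+\theta$ of $T_i$. Each of the other four has charge at least $\theta$ by Lemma 10. Hence
$$\operatorname{ch}(U)\ge B+5\theta=\tfrac{23}{8}B>\tfrac{22}{8}B=2\lambda=p(Q)+p(Q').$$
We make both $Q$ and $Q'$ single. ∎

### C.6 Proof Conclusion of the Cluster Crown Decomposition Theorem

*Proof of Theorem 5.* The seeds $\Sigma_i$ with $i\in I$ are pairwise disjoint. Give the selected sets the roles from Lemma 12, and attach the unselected sets as in Lemma 11. This is a crown assignment of cost at most $\sum_{Q\in\mathcal Q}\operatorname{ch}(Q)$. The assignment computed in Step 4 costs no more.

By Lemmas 4 and 10, $p(X)\le s(X)\le\operatorname{ch}(X)$ for each $X\in\mathfrak R$. Theorem 2 and (2) now give
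$$\operatorname{cost}_\lambda(F)\le\sum_{Q\in\mathcal Q}\operatorname{ch}(Q)+\sum_{X\in\mathfrak R}\operatorname{ch}(X)=\operatorname{ch}(V)=(B+\theta)\,k.\qquad∎$$

## D Applications of Cluster Crown Decomposition

### D.1 Splitting a Forest

*Proof of Lemma 6.* We use induction on the number of vertices. If $w(K)\le2\lambda$, output $K$.

Otherwise root $K$ arbitrarily, and write $K_u$ for the subtree rooted at $u$. Let $v$ be a deepest vertex with $w(K_v)\ge\lambda$. For a child $u$ of $v$, the *branch* of $u$ consists of $K_u$ and the edge $uv$. By the choice of $v$, we have $w(K_u)<\lambda$.

If some branch has weight at least $\lambda$, output its subtree $K_u$ and delete the branch, keeping $v$. Otherwise collect branches one at a time until their total weight first reaches $\lambda$. This total is less than $2\lambda$. Output the tree formed by $v$ and these branches, and delete the branches, again keeping $v$.

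In both cases the deleted vertices are covered by one tree of weight at most $2\lambda$. What remains is a tree $K'$ with fewer vertices and $w(K')\le w(K)-\lambda$. As $\lfloor w(K)/\lambda\rfloor\ge2$, induction gives a total of at most
$$1+\max\{1,\lfloor w(K')/\lambda\rfloor\}\le\lfloor w(K)/\lambda\rfloor$$
trees. ∎

We have $\max\{1,\lfloor w(K)/\lambda\rfloor\}\le\max\{\lambda,w(K)\}/\lambda$. So applying Lemma 6 to every component of a spanning forest $F$ gives a tree cover with at most $\operatorname{cost}_\lambda(F)/\lambda$ trees, each of weight at most $2\lambda$.

### D.2 Approximation for Min-Max Tree Cover

Let $(G,k)$ be an instance. We may assume that $G$ has at most $k$ components, since otherwise no solution exists. Let $B^*$ be the optimum value. If the edges of weight zero connect $V$ into at most $k$ components, then their spanning trees form an optimal solution. Otherwise $B^*$ is an integer with $1\le B^*\le w(E)$.

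**Algorithm `MinMaxCover`:** Given an integer $B\ge1$, run `CrownForest` in Setting I and split the resulting forest by Lemma 6. If this yields at most $k$ trees, return them. Otherwise report failure.

*Proof of Theorem 7.* Every returned tree has weight at most $2\lambda=11B/4$. If $B\ge B^*$, then by Theorem 5 the number of trees is at most $(B+\theta)k/\lambda=k$. So failure implies $B<B^*$.

Maintain integers $L<L'$ such that $L<B^*$ and the algorithm succeeds for $L'$. Initially $L=0$ and $L'=w(E)$. While $L'>L+1$, run the algorithm for $\lfloor(L+L')/2\rfloor$. This value replaces $L'$ in case of success and $L$ in case of failure.

At the end $L'=L+1\le B^*$. The cover found for $L'$ has at most $k$ trees, each of weight at most $11B^*/4$.

**Running time:** There are $O(1+\log w(E))$ calls to a polynomial-time algorithm. ∎

### D.3 Approximation for Bounded Tree Cover

Let $(G,B)$ be an instance with optimum value $k^*$. If $B=0$, spanning trees of the components formed by the edges of weight zero are optimal. So let $B>0$.

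**Algorithm `BoundedCover`:** Run `CrownForest` in Setting II and split the resulting forest by Lemma 6.

*Proof of Theorem 8.* Every tree has weight at most $2\lambda=B$, so the cover is feasible. By Theorem 5, the number of trees is at most
$$\frac{(B+\theta)\,k^*}{\lambda}=\frac{6B/5}{B/2}\,k^*=\frac{12}{5}\,k^*.$$

**Running time:** The algorithm makes one call to `CrownForest` and one splitting pass, both in polynomial time. ∎
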